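\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\md}{\operatorname{\mathsf{mod}}}
\newcommand{\proj}{\operatorname{\mathsf{proj}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gl}{\operatorname{gldim}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\C}{\mathcal{C}}

\begin{document}
\title[Strongly quasi-hereditary algebras and split counits]
{Strongly quasi-hereditary algebras and split counits}
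\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G10, 18A40}

\begin{abstract}
Tsukamoto showed that the right-strongly heredity chains of an artin algebra
correspond to the total right rejective chains of projective modules, and that
they are the heredity chains which give coreflective chains.
We derive this theorem from the splitting of one short exact sequence.
We also give direct proofs of its two applications, which concern algebras of
global dimension at most two and Auslander algebras.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
A \emph{quasi-hereditary algebra} in the sense of Cline, Parshall and Scott
\cite{CPS} is built from a chain of idempotent ideals, each layer of which is
projective over the corresponding factor algebra.
The ideals themselves need not be projective.
When they are, one obtains the \emph{right-strongly quasi-hereditary algebras},
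which Ringel \cite{R} singled out in his account of the finiteness of
representation dimension, a theorem of Iyama \cite{I}.
Iyama's own approach uses chains of \emph{rejective subcategories}
\cite{I,I2}; see \cite{C} for a later treatment.

Tsukamoto \cite{T} proved that these points of view are equivalent, and that
for a heredity chain it is enough to ask for \emph{coreflective}
subcategories.
As applications she strengthened the theorem of Dlab and Ringel
\cite[Theorem 2]{DR} on algebras of global dimension two, and determined which
Auslander algebras are strongly quasi-hereditary.
The purpose of this paper is to simplify the proofs of these three results.

\subsection{Our results}
The main theorem of \cite{T} reads as follows.
Its terms are defined in Section \ref{sec:pre}.

\begin{theorem}[Tsukamoto {\cite[Theorem 1.2]{T}}]\label{main}
Consider an artin algebra $A$ with a chain of idempotent ideals
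\begin{equation}\label{ideals}
A=H_0>H_1>\cdots>H_n=0,\qquad H_i=Ae_iA,\quad e_i^2=e_i,
\end{equation}
and the associated chain of subcategories
\begin{equation}\label{cats}
\proj A=\C_0\supset\C_1\supset\cdots\supset\C_n=0,\qquad \C_i=\add e_iA.
\end{equation}
The three statements below are equivalent.
\begin{itemize}
\item[{\rm (i)}] \eqref{ideals} is a right-strongly $($resp.\ left-strongly$)$
heredity chain.
\item[{\rm (ii)}] \eqref{cats} is a total right $($resp.\ left$)$ rejective
chain.
\item[{\rm (iii)}] \eqref{ideals} is a heredity chain and \eqref{cats} is a
coreflective $($resp.\ reflective$)$ chain.
\end{itemize}
\end{theorem}

The substantial implication is (iii) $\Rightarrow$ (i).
In \cite[Theorem 3.33]{T} it is proved by induction on $n$.
Coreflectivity is translated into projectivity of $Ae_i$ over $e_iAe_i$ and
passed to $A/H_{n-1}$.
The conclusion is then lifted back to $A$ by a lemma on projective covers,
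whose hypothesis is checked by comparing $\Tor_2$ over the two algebras.
One could instead combine the same translation with the theorem of Dlab and
Ringel that $Ae\otimes_{eAe}eA\to AeA$ is bijective for each ideal of a
heredity chain \cite[Theorem 1]{DR2}.
This moves the work into that theorem, which is reproved in \cite{GKP} with
standard modules and recollements.

Our argument needs none of this.
The counit of $\C_i$ at $A$ is a map from a projective module onto $H_i$ whose
kernel $K$ is annihilated by $H_i$.
For $j\ge i$, an extension of $H_j/H_{j+1}$ by $K$ is annihilated by
$H_{j+1}^2=H_{j+1}$, and so it splits.
Hence $\Ext^1_A(H_i,K)=0$, the counit splits onto $H_i$, and $H_i$ is
projective.

The ingredients have earlier sources.
The equivalence of (i) and (ii) is Iyama's argument \cite[Theorem 3.2]{I2}, as
in \cite[Theorem 3.22]{T}.
The vanishing of $\Ext^1$ is a low-degree case of the known fact that the
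ideals of a heredity chain are strong idempotent ideals in the sense of
Auslander, Platzeck and Todorov \cite{APT}; we prove it from the definitions.
The simplification consists in applying this vanishing directly to the counit.

We also reprove the two applications.

\begin{theorem}[Tsukamoto {\cite[Theorem 4.1]{T}}, after Iyama
{\cite[Theorem 3.6]{I2}}]\label{gl}
An artin algebra $A$ with $\gl A\le2$ is right-strongly quasi-hereditary and
left-strongly quasi-hereditary, possibly for different chains.
\end{theorem}

\begin{theorem}[Tsukamoto {\cite[Theorem 4.6]{T}}]\label{aus}
For a representation-finite artin algebra $A$, being a Nakayama algebra is
equivalent to having a strongly quasi-hereditary Auslander algebra.
\end{theorem}

Our proof of Theorem \ref{gl} stays inside $A$ and uses the projectivity of one
kernel at each step.
Our proof of Theorem \ref{aus} uses neither almost split morphisms nor
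induction on the algebra.
For another approach to Theorem \ref{aus}, see Eir\'{\i}ksson
\cite[Theorem 3]{E}.

\section{Preliminaries}\label{sec:pre}

\subsection*{Notation}
Throughout, $A$ is an artin algebra with Jacobson radical $J$.
Modules are finitely generated right modules unless stated otherwise.
They form the category $\md A$, and the projective ones form $\proj A$.
Subcategories are full and closed under isomorphisms, finite direct sums and
summands, and $\add M$ is the smallest one containing $M$.

The idempotent ideals of $A$ are the ideals $H=AeA$ with $e^2=e$
\cite[Statement 6]{DR}.
Since $\Hom_A(eA,M)=Me$, the submodule $MH=MeA$ is the sum of the images of all
maps $eA\to M$.
Thus a projective module $P$ lies in $\add eA$ exactly when $PH=P$, and
$AeA\mapsto\add eA$ is an order-preserving bijection from idempotent ideals to
subcategories of $\proj A$.

\subsection{Heredity chains}

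\begin{definition}[{\cite{CPS,DR}, \cite[Definition 3.1]{T}}]
Suppose that the chain \eqref{ideals} satisfies
\begin{equation}\label{rad}
H_iJH_i\subseteq H_{i+1}\qquad(0\le i<n).
\end{equation}
\begin{itemize}
\item[(1)] It is a \emph{heredity chain} if every $H_i/H_{i+1}$ is a projective
right $(A/H_{i+1})$-module.
\item[(2)] It is a \emph{right-strongly} (resp.\ \emph{left-strongly})
\emph{heredity chain} if every $H_i$ is a projective right (resp.\ left)
$A$-module.
\end{itemize}
The algebra $A$ is \emph{strongly quasi-hereditary} if some chain is both a
right-strongly and a left-strongly heredity chain.
\end{definition}

The following classical symmetry serves only to deduce the left version of
Theorem \ref{main} from the right one.
We recall its proof.

\begin{lemma}[Dlab--Ringel \cite{DR}]\label{sym}
A heredity chain of $A$ is also a heredity chain of $A^{\op}$.
\end{lemma}

\begin{proof}
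Working in each $A/H_{i+1}$, we must show that an ideal $H=AeA$ with $HJH=0$
which is right projective is also left projective.
The algebra $eAe$ is semisimple, so $N=Ae\otimes_{eAe}eA$ is projective on both
sides, and $N=NH$.
Multiplication $N\to H$ is onto and is bijective on $Ne$, so its kernel $K$
satisfies $KH=0$.
Since $H$ is right projective, $K$ is a summand of the right module $N$.
Therefore $K=KH=0$ and $H\cong N$.
\end{proof}

\subsection{Rejective and coreflective chains}
Let $\C=\add M$ for a module $M$ over an artin algebra.
A subcategory $\C'$ of $\C$ is \emph{coreflective} if its inclusion has a right
adjoint.
This means that each $X\in\C$ admits a \emph{counit}
$\varepsilon_X\colon X'\to X$ with $X'\in\C'$, such that
$\Hom(Y,\varepsilon_X)$ is bijective for all $Y\in\C'$.
If all counits are monomorphisms in $\C$, then $\C'$ is \emph{right rejective}.
The dual notions are \emph{reflective} and \emph{left rejective}, and
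\emph{rejective} means both right and left rejective.

The subcategory $\C'$ is \emph{cosemisimple} in $\C$ if the quotient of $\C$ by
the morphisms factoring through $\C'$ has zero radical.
Passing to a factor of the artin algebra $\End(M)$ maps the radical onto the
radical.
Hence cosemisimplicity says that every radical morphism of $\C$ factors through
$\C'$.
This can be tested on the radical of $\End(M)$, or on the non-isomorphisms
between indecomposable objects.

\begin{definition}[{\cite{I,I2}, \cite[Definitions 3.19, 3.31]{T}}]
Let $\C=\C_0\supset\cdots\supset\C_n=0$ be a chain in which each $\C_{i+1}$ is
cosemisimple in $\C_i$.
\begin{itemize}
\item[(1)] It is a \emph{total right} (resp.\ \emph{left}) \emph{rejective
chain} if each $\C_i$ is right (resp.\ left) rejective in $\C$.
\item[(2)] It is a \emph{coreflective} (resp.\ \emph{reflective},
\emph{rejective}) \emph{chain} if each $\C_{i+1}$ is coreflective (resp.\
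reflective, rejective) in $\C_i$.
\end{itemize}
\end{definition}

Right adjoints can be composed, and they can be restricted to intermediate
subcategories.
So for a coreflective chain it is equivalent to require that each $\C_i$ be
coreflective in $\C$.

\section{Characterizations of right-strongly quasi-hereditary algebras}

\subsection{Counits and extensions}
The first lemma describes the counits in $\proj A$
(cf.\ \cite[Theorem 3.2]{I2}).

\begin{lemma}\label{counit}
Let $H=AeA$ be an idempotent ideal.
\begin{itemize}
\item[{\rm (1)}] If $H$ is projective, then $PH\in\add eA$ for all
$P\in\proj A$, and $\add eA$ is right rejective in $\proj A$.
\item[{\rm (2)}] If $\add eA$ is coreflective in $\proj A$, then the counit
$\varepsilon\colon P\to A$ has image $H$, and its kernel $K$ satisfies $KH=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The module $PH$ is a summand of a sum of copies of $H$, and $(PH)H=PH$.
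So $PH\in\add eA$.
Every map from $\add eA$ to $P$ has image in $PH$, so the inclusion $PH\to P$
is a monic counit.

(2) The map $\Hom_A(eA,\varepsilon)\colon Pe\to Ae$ is bijective.
Injectivity gives $Ke=0$, that is, $KH=0$.
Surjectivity gives $\varepsilon(P)=\varepsilon(Pe)A=AeA$.
\end{proof}

The second lemma will make the counit split.

\begin{lemma}\label{ext}
If \eqref{ideals} is a heredity chain and $K$ is a module with $KH_i=0$, then
$\Ext^1_A(H_i,K)=0$.
\end{lemma}

\begin{proof}
Let $i\le j<n$ and consider an exact sequence
\[
0\to K\to E\to H_j/H_{j+1}\to0.
\]
Both end terms are annihilated by $H_{j+1}$, so $EH_{j+1}=EH_{j+1}^2=0$.
It is thus a sequence of $(A/H_{j+1})$-modules ending in a projective one, and
it splits.
Hence $\Ext^1_A(H_j/H_{j+1},K)=0$.
The modules $H_j/H_{j+1}$ with $j\ge i$ filter $H_i$, so
$\Ext^1_A(H_i,K)=0$.
\end{proof}

\subsection{Proof of the main theorem}

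\begin{proof}[Proof of Theorem \ref{main}]
The radical of $\End_A(e_iA)=e_iAe_i$ is $e_iJe_i$, and the endomorphisms
factoring through $\C_{i+1}$ form $e_iH_{i+1}e_i$.
So $\C_{i+1}$ is cosemisimple in $\C_i$ exactly when
$e_iJe_i\subseteq H_{i+1}$, that is, when $H_iJH_i\subseteq H_{i+1}$.
Each of (i), (ii) and (iii) therefore includes \eqref{rad}, and we may assume
it.
We prove the right version first.

(i) $\Rightarrow$ (ii) and (iii):
By Lemma \ref{counit} (1), each $\C_i$ is right rejective in $\proj A$, and in
particular coreflective.
Moreover $H_i/H_{i+1}\cong H_i\otimes_A(A/H_{i+1})$ is projective over
$A/H_{i+1}$.

(ii) or (iii) $\Rightarrow$ (i):
In both cases $\C_i$ is coreflective in $\proj A$.
Lemma \ref{counit} (2) gives an exact sequence
\[
0\to K\to P\xrightarrow{\ \varepsilon\ }H_i\to0
\]
with $P$ projective and $KH_i=0$.
Under (ii) the counit is monic in $\proj A$, so $K\cong\Hom_A(A,K)=0$.
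Under (iii) the sequence splits by Lemma \ref{ext}.
Either way $H_i$ is projective.

Finally, the duality $\Hom_A(-,A)\colon\proj A\to\proj A^{\op}$ takes $\C_i$ to
$\add Ae_i$.
It exchanges left with right adjoints and epimorphisms with monomorphisms.
By Lemma \ref{sym}, the left version for $A$ is thus the right version for
$A^{\op}$.
\end{proof}

\begin{remark}
The splitting argument treats one index $i$ at a time and does not use
\eqref{rad}.
It gives the following statement over any ring $A$.
Let $H_j=Ae_jA$ $(i\le j\le n)$ be a descending chain with $e_j^2=e_j$ and
$H_n=0$, and suppose that each $H_j/H_{j+1}$ is projective over $A/H_{j+1}$.
Then $H_i$ is finitely generated projective if and only if $\add e_iA$ is
coreflective in $\proj A$.
\end{remark}

\subsection{Existence of chains}
Theorem \ref{main} concerns a fixed chain.
To restate it as a property of the algebra, we recall Ringel's definition.

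\begin{definition}[Ringel {\cite[\S4]{R}}]\label{ringel}
The algebra $A$ is \emph{right-strongly quasi-hereditary} if one can attach an
integer $l(P)$ to each isomorphism class of indecomposable projective modules
$P$, so that each such $P$ has a submodule $R\subseteq PJ$ with the following
properties.
\begin{itemize}
\item[(a)] $R$ is a direct sum of indecomposable projectives $P'$ with
$l(P')>l(P)$.
\item[(b)] Each composition factor of $PJ/R$ has a projective cover $P'$ with
$l(P')<l(P)$.
\end{itemize}
It is \emph{left-strongly quasi-hereditary} if $A^{\op}$ has this property.
\end{definition}

\begin{corollary}[{\cite[Proposition 1.1, Theorem 3.22]{T}}]\label{exist}
For an artin algebra $A$ we have the following.
\begin{itemize}
\item[{\rm (1)}] $A$ is right-strongly quasi-hereditary $\iff$ $A$ has a
right-strongly heredity chain $\iff$ $\proj A$ has a total right rejective
chain.
The same holds on the left.
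\item[{\rm (2)}] $A$ is strongly quasi-hereditary $\iff$ $\proj A$ has a chain
which is total right rejective and total left rejective $\iff$ $\proj A$ has a
rejective chain.
\end{itemize}
\end{corollary}

\begin{proof}
Theorem \ref{main} gives the second equivalence in (1) and the first in (2).

(1) After renumbering its values as $0,\dots,n-1$, a function $l$ is the same
as a chain \eqref{cats}, with $P\in\C_i$ exactly when $l(P)\ge i$.
For $l(P)=i$, conditions (a) and (b) say that $R\in\C_{i+1}$ and
$PJH_i\subseteq R$.
Given a right-strongly heredity chain, $R=PH_{i+1}$ satisfies them by
Lemma \ref{counit} (1) and \eqref{rad}.

Conversely, suppose that $R$ exists for each $P$, and let $l(P)=i$.
For $j\le i$ we have $PH_j=P$.
For $j>i$ we have $PH_j=PH_jH_i\subseteq PJH_i\subseteq R$, so $PH_j=RH_j$.
By descending induction on $l(P)$, every $PH_j$ is projective, and hence so is
$H_j$.
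Moreover $PJH_i\subseteq R=RH_{i+1}\subseteq PH_{i+1}$.
The inclusion $XJH_i\subseteq XH_{i+1}$ is trivial for $X\in\C_{i+1}$, so it
holds for all $X\in\C_i$.
Taking $X=H_i$ gives \eqref{rad}.

(2) A chain which is total right and total left rejective is rejective, by
restriction of the adjoints.
Conversely, in a rejective chain the inclusions have left adjoints, so they
preserve monomorphisms.
A counit for $\C_i\subseteq\C_0$ is a composite of counits for the single
steps, and is therefore monic in $\C_0$.
The argument for units is dual (cf.\ \cite[2.1]{I2}).
\end{proof}

\section{Algebras of global dimension at most two}

\subsection{Construction of a right-strongly heredity chain}
The proofs of Theorem \ref{gl} in \cite{I2,T} remove a simple module of
projective dimension one, pass to an algebra $eAe$, and then check that
monomorphisms of $\add eA$ remain monic in $\proj A$.
We also remove one indecomposable projective module at a time, but we choose it
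so that no change of algebra is needed.
As in \cite{DR}, the hypothesis enters through the kernel of a map between
projective modules.

\begin{proposition}\label{step}
Suppose that $\gl A\le2$ and that $H$ is a nonzero idempotent ideal which is
projective.
Then there is a projective idempotent ideal $H'$ with
$HJH\subseteq H'\subsetneq H$.
\end{proposition}

\begin{proof}
Write $H=AeA$ and $\C=\add eA$.
Since $JH$ is nilpotent, the sequence $H(JH)^m$ $(m\ge0)$ has a last nonzero
term $L$.
Then $LJH=0$ and $L=LH$.
So there is a nonzero map $P\to L\subseteq A$ with $P\in\C$ indecomposable.
Its kernel $Q$ is projective because $\gl A\le2$, and
\[
PJH\subseteq Q\subseteq PJ.
\]
Multiplying by $H$ gives $PJH=QH$, which lies in $\C$ by
Lemma \ref{counit} (1).

Let $\C'$ consist of the objects of $\C$ with no summand isomorphic to $P$, and
let $H'\subsetneq H$ be the corresponding idempotent ideal.
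The module $PJH$ is shorter than $P$, so it lies in $\C'$, whence
$PJH=PJHH'\subseteq PH'$.
Conversely $PH'\ne P$, so $PH'=PH'H\subseteq PJH$.
Thus $PH'=PJH$ is projective.
Every other indecomposable $X\in\C$ satisfies $XH'=X$.
Hence, for all $X\in\C$, the module $XH'$ is projective and contains $XJH$.
Now take $X=H$ and use $HH'=H'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gl}]
Starting from $H_0=A$, repeated use of Proposition \ref{step} gives a
right-strongly heredity chain.
The same applies to $A^{\op}$, since $\gl A^{\op}=\gl A$.
We conclude by Corollary \ref{exist} (1).
\end{proof}

\subsection{Auslander algebras}
Let $A$ be representation-finite with Auslander algebra $B$, so that
$\proj B\simeq\md A$.
Recall that $A$ is a \emph{Nakayama algebra} when all its indecomposable
modules are uniserial.
The chain in the first half of the next proof comes from the radical filtration
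used by Auslander and by Dlab and Ringel \cite{DR3}.
The closure under submodules in the second half is due to Iyama
\cite[1.5.2]{I2}.

\begin{proof}[Proof of Theorem \ref{aus}]
By Corollary \ref{exist} (2), $B$ is strongly quasi-hereditary exactly when
there is a chain $\md A=\C_0\supset\cdots\supset\C_n=0$ which is total right
rejective and total left rejective.

Let $A$ be a Nakayama algebra of Loewy length $n$, and put
$\C_i=\md(A/J^{n-i})$.
This subcategory is rejective in $\md A$, with counits
$\{x\in X\mid xJ^{n-i}=0\}\to X$ and units $X\to X/XJ^{n-i}$.
Its indecomposable objects are uniserial, so they have length at most $n-i$.
The image of a non-isomorphism between two of them has length less than $n-i$,
and hence lies in $\C_{i+1}$.
So $\C_{i+1}$ is cosemisimple in $\C_i$, as required.

Conversely, suppose that such a chain exists.
If $Y\subseteq X\in\C_i$, then the inclusion factors through the surjective
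unit $Y\to Y'$ with $Y'\in\C_i$.
That unit is therefore bijective, so $\C_i$ is closed under submodules.

Now let $X$ be indecomposable, say $X\in\C_i$ and $X\notin\C_{i+1}$.
The counit for $\C_{i+1}$ is the inclusion of a proper submodule $X'$ of $X$.
For any proper submodule $Y$ of $X$, the inclusion $Y\to X$ is a radical
morphism in $\C_i$.
It factors through $\C_{i+1}$, so $Y\subseteq X'$.
Thus every indecomposable module has a unique maximal submodule.
Dually, every indecomposable module has a simple socle.
Consequently each nonzero submodule of $X$ is indecomposable, and so has a
unique maximal submodule.
This shows that $X$ is uniserial.
\end{proof}

\end{document}
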